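\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\title[The dual ribbon graph decomposition with a target]{The dual ribbon graph decomposition, with strict gluing and an arbitrary target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\into}{\hookrightarrow}
\newcommand{\op}{\operatorname}
\newcommand{\mc}{\mathcal}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\opmod}{\overline{\mc N}}
\newcommand{\teich}{\overline{\mc T}}
\newcommand{\rib}{\overline{\mc R}}
\newcommand{\dbar}{\overline{\partial}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}
\maketitle

\section{Introduction}

Let $\mc N_{g,h,r,s}$ be the moduli space of Riemann surfaces of genus $g$ with $h>0$ boundary components, $r$ marked points on the boundary and $s$ in the interior. Allowing nodes on the boundary gives a larger space $\opmod_{g,h,r,s}$. It contains a compact orbi-cell complex $D_{g,h,r,s}$ of surfaces assembled from discs, whose cells are labelled by ribbon graphs. Costello \cite{cos_ainf,cos_dual} proved that $D_{g,h,r,s}\into\opmod_{g,h,r,s}$ is a weak homotopy equivalence of orbispaces. This inclusion respects the gluing of surfaces at boundary marked points. The proof does not supply a homotopy inverse which does so, and, as Costello points out, it does not determine the homeomorphism type of the moduli space.

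In this note I strengthen that theorem in three ways.

First, there is a strong deformation retraction of $\opmod_{g,h,r,s}$ onto $D_{g,h,r,s}$ which commutes exactly with all the gluing maps. It is geometric, in the sense that each surface is deformed through subsurfaces of itself.

Second, the theorem holds for holomorphic curves with free boundary in any almost complex manifold $X$. The moduli space of nodal curves in $X$ deformation retracts onto the space of unions of discs in $X$. Both are weakly equivalent to the moduli space of smooth curves in $X$, and to the moduli space of surfaces with a continuous map to $X$. No hypothesis is placed on $X$. Costello's theorem follows on taking $X$ to be a point.

Third, $\opmod_{g,h,r,s}$ is homeomorphic, compatibly with gluing, to the orbi-cell complex of ribbon graphs with edge lengths in $(0,\infty]$, and $D_{g,h,r,s}$ is the union of the cells with compact closure.

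The first result is sharp in two respects. No smaller collection of subspaces closed under gluing has the right homotopy type, and no retraction commutes with the maps which forget marked points.

Homotopy-theoretic versions and extensions of Costello's theorem have been given by Giansiracusa \cite{gia}, Braun \cite{bra} and Egas Santander \cite{ega}. Kaufmann and Z\'u\~niga \cite{kz} construct a model which records homeomorphism type, and which is related directly to bordered surfaces for discs and in some cases of genus one. The flat strips used here come from Strebel's theory \cite{str} and from open string field theory \cite{gmw,zwi}. That metric ribbon graphs parameterise \emph{smooth} bordered surfaces is known; see \cite{zwi,cos_gauge}. It is also a familiar idea that an edge of maximal length should represent a gluing, as in the Boardman--Vogt construction \cite{bv}. The work in the third result lies in crossing the nodal strata, and in controlling the universal surface there.

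The second result is related to the soft Oka principle of Forstneri\v c and Slapar \cite{fs}, which makes maps from a Stein manifold to a complex manifold holomorphic by deforming the complex structure of the source, and to the local $h$-principles of Giraldo and S\'anchez-Arellano \cite{gs}. The idea of retreating to a thin neighbourhood of a skeleton is found in those papers. They concern integrable targets and non-singular sources. Here the target need not be integrable, and the source may acquire nodes as it moves. Thin holomorphic curves near graphs were used by Fukaya and Oh \cite{fo}, with Lagrangian boundary conditions. Nothing is claimed here about such boundary conditions.

The idea of the proofs is the following. Every surface is glued, in a unique way, from flat strips of width $2$ along the edges of a ribbon graph. Costello flows the whole boundary of a surface inwards. We instead cut a pair of notches in each strip, to a depth which compares its length with the lengths in the circuits through it. The longest strip of every circuit is eventually pinched to a node, and what remains is a union of discs. Since this is a subsurface, maps to $X$ can be restricted to it. To compare holomorphic with continuous maps, we restrict to very narrow strips and rescale. Any compact family of maps then varies slowly, and can be corrected to a holomorphic family using a right inverse to $\dbar$ whose norm does not grow with the lengths of the strips.

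\section{Moduli of surfaces and of maps}

\subsection{Surfaces with nodal boundary}

We follow the conventions of \cite{cos_dual}; see also \cite{liu}. A surface $\Sigma$ is a compact connected Riemann surface with non-empty boundary, possibly with nodes on the boundary. It has $r$ ordered boundary marked points and $s$ ordered interior marked points, all distinct and away from the nodes. It is stable if its double is a stable curve. Its genus $g$ and number $h$ of boundary components are those of its smoothing.

Stable surfaces form an orbifold with corners $\opmod_{g,h,r,s}$, with interior $\mc N_{g,h,r,s}$, stratified by topological type. The locus $D_{g,h,r,s}$ consists of the surfaces each of whose irreducible components is a disc with at most one interior marked point. The \emph{gluing maps} identify two boundary marked points, on one surface or on two, to form a node. I will often omit the subscripts.

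An \emph{end} of $\Sigma$ is a node or a boundary marked point, and $\Sigma'$ denotes the complement of the ends.

To avoid automorphisms we use markings. Fix a smooth oriented surface $S$ with marked points, of type $(g,h,r,s)$. There are finitely many choices, according to how the $r$ points are arranged on $\partial S$. A marking of $\Sigma$ is a map $S\to\Sigma$ which collapses disjoint arcs to the nodes and is otherwise a homeomorphism preserving orientation and marked points, taken up to homotopy through such maps. Let $\teich$ be the space of marked surfaces, topologised by doubling as a subspace of augmented Teichm\"uller space, and let $\mc T$ be the locus of smooth ones.

A boundary node has no twist parameter. Hence the mapping class group $\op{Mod}(S)$ acts properly on $\teich$, and $\opmod$ is the disjoint union over $S$ of the orbispace quotients $\teich/\op{Mod}(S)$. An equivariant weak equivalence induces a weak equivalence of orbispace quotients, so we may work on $\teich$ throughout.

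The universal surface $\mc C\to\teich$ is a proper map. Let $\mc C'$ be the complement of the ends in $\mc C$. For a map $K\to\teich$, write $\mc C_K$ and $\mc C'_K$ for the pull-backs.

\subsection{Moduli spaces of maps}

Let $X$ be a smooth manifold without boundary, with a smooth almost complex structure $J$. Call $u:\Sigma\to X$ \emph{holomorphic} if it is continuous, and is smooth and $J$-holomorphic on $\Sigma\setminus\partial\Sigma$.

For $B\subset\teich$, let $B^{top}(X)$ be the space of pairs $(\Sigma,u)$ with $\Sigma\in B$ and $u:\Sigma\to X$ continuous. It is topologised by Hausdorff convergence of graphs in $\mc C\times X$. Thus a map from a compact metric space $K$ to $B^{top}(X)$ is a map $K\to B$ together with a continuous map $\mc C_K\to X$. Let $B(X)\subset B^{top}(X)$ be the subspace where $u$ is holomorphic. Passing to quotients defines $B(X)$ and $B^{top}(X)$ for $B\subset\opmod$. Two boundary marked points can be glued when they have the same image in $X$.

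Here is the main result.

\begin{theorem}\label{main}
Let $X$ be any almost complex manifold.
\begin{enumerate}
\item There are strong deformation retractions of the orbispaces $\opmod_{g,h,r,s}(X)$ onto $D_{g,h,r,s}(X)$ which, at each time, commute with all gluing maps and with relabelling the marked points. They are natural in $X$, and preserve the images of the marked points.
\item For every union of strata $B\subset\opmod_{g,h,r,s}$, the inclusion $B(X)\into B^{top}(X)$ is a weak homotopy equivalence.
\item The inclusion $\mc N_{g,h,r,s}(X)\into\opmod_{g,h,r,s}(X)$ is a weak homotopy equivalence.
\end{enumerate}
Parts (2) and (3) remain true if the images of the boundary marked points are prescribed.
\end{theorem}

Therefore
$$
D(X)\simeq\opmod(X)\simeq\mc N(X)\simeq\mc N^{top}(X).
$$
By Teichm\"uller theory \cite{es}, the last space is a model for the union over $S$ of the homotopy quotients of $\op{Map}(S,X)$ by the group of diffeomorphisms preserving the orientation and the marked points. By (2), the part of $D(X)$ over the cell of a ribbon graph $\gamma$ is weakly equivalent to the orbispace $\op{Map}(\gamma,X)/\op{Aut}(\gamma)$. So the theorem is a ribbon graph decomposition for the moduli space of bordered curves in $X$.

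The next proposition shows that part (1) is sharp, already when $X$ is a point.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item Let $A_{g,h,r,s}\subset\opmod_{g,h,r,s}$ be subspaces, closed under gluing and relabelling, whose inclusions are all weak equivalences. Then $A_{g,h,r,s}\supset D_{g,h,r,s}$.
\item No system of retractions $\opmod_{g,h,r,s}\to D_{g,h,r,s}$ commutes with all the maps which forget a boundary marked point and stabilise. The same holds for interior marked points.
\end{enumerate}
\end{proposition}

\subsection{Surfaces made from strips}

Let $\Gamma_{g,h,r,s}$ be the set of isomorphism classes of connected ribbon graphs of genus $g$, with $h$ boundary components, $r$ ordered tails and $s$ ordered marked vertices. Unmarked vertices have valence at least $3$, and marked vertices have valence at least $1$. This is a finite set. The word edge will not include tails, and $E(\gamma)$ is the set of edges of $\gamma$.

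Let $\widehat\gamma$ be obtained from $\gamma$ by identifying all the marked vertices, if there are any. A \emph{circuit} is the set of edges of an embedded circle in $\widehat\gamma$. In $\gamma$ it forms a cycle, or a path between two marked vertices. A set of edges contains no circuit exactly when it is a forest with at most one marked vertex in each tree. Such a set can be contracted without leaving $\Gamma_{g,h,r,s}$. Put
$$
M(\gamma)=\{\ell\in[0,\infty]^{E(\gamma)}\mid \max_{e\in C}\ell_e>0\text{ for every circuit }C\}.
$$

For $\ell\in M(\gamma)$ we build a surface $\Sigma(\ell)$ from the following strips.
\begin{enumerate}
\item An edge of finite length gives a rectangle $[0,\ell_e]\times[-1,1]$.
\item A tail gives $[0,\infty)\times[-1,1]$, completed by a marked point at infinity.
\item An infinite edge gives two copies of $[0,\infty)\times[-1,1]$, joined by a node at infinity.
\end{enumerate}
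Write $w=x+iy$ for the coordinate on a strip. At each vertex, divide the adjacent vertical sides at $y=0$, and glue half of each side to half of the next, following the cyclic order. I call the glued segments \emph{seams}.

The graph sits in $\Sigma(\ell)$ as the locus $y=0$, and its marked vertices are the interior marked points. The \emph{flat metric} $\abs{dw}$ has cone angle $k\pi$ at a vertex of valence $k$. Near an end, $e^{-\pi w/2}$ is a holomorphic coordinate on each branch. The irreducible components correspond to the pieces obtained by cutting the infinite edges. The surface is stable, since a vertex of valence $k$ contributes $2-k$ to the Euler characteristic of the punctured double if it is unmarked, and $-k$ if it is marked. Contracting the edges of length zero does not change $\Sigma(\ell)$.

A marking of $\gamma$ is a marking of its thickening; it determines a marking of each $\Sigma(\ell)$. Take the disjoint union of the $M(\gamma)$ over isomorphism classes of marked graphs, and identify each metric graph with the one obtained by contracting its edges of length zero. Dividing by $\op{Mod}(S)$, and taking the union over $S$, gives an orbispace $\rib_{g,h,r,s}$. It has an open orbi-cell for each graph together with a choice of infinite edges. Two tails are glued by joining them into an infinite edge.

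\begin{theorem}\label{cells}
The map $\ell\mapsto\Sigma(\ell)$ is an isomorphism of orbispaces $\rib_{g,h,r,s}\to\opmod_{g,h,r,s}$, commuting with gluing and relabelling. It identifies $D_{g,h,r,s}$ with the locus where every circuit contains an infinite edge. This is the union of the cells with compact closure.
\end{theorem}

\section{Proof of the cell decomposition}

\subsection{Continuity}

We need a continuity statement for surfaces with notches as well, so let us introduce these now. Let $\tau(x)=\max(0,1-6\abs{x-\frac12})$. This is supported in $[\frac13,\frac23]$, and equals $1$ only at $\frac12$. Suppose each finite edge is given a depth $d_e\in[0,1]$, with $d_e=0$ if $\ell_e=0$. Define $\Sigma(\ell,d)\subset\Sigma(\ell)$ by keeping, in each rectangle with $0<\ell_e<\infty$, only the region
$$
\abs y\le 1-d_e\,\tau(x/\ell_e).
$$
At a corner of angle $\vartheta$ we use the $\pi/\vartheta$ power of a flat coordinate as a chart. If $d_e=1$, two corners meet at the centre of the rectangle, and this point is a node. Thus $\Sigma(\ell,d)$ is a stable surface. It has the topological type obtained by making infinite the edges with $d_e=1$. Squeezing the strips vertically gives it a marking.

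\begin{lemma}\label{continuity}
Let $\ell^n\to\ell$ in $M(\gamma)$. Suppose that $d^n_e\to d_e$ whenever $\ell_e<\infty$, and that $d^n_e=0$ for large $n$ whenever $\ell_e=0$. Then $\Sigma(\ell^n,d^n)\to\Sigma(\ell,d)$ in $\teich$.

Let $z_n\in\Sigma(\ell^n,d^n)$ have coordinates $(x_n,y_n)$ in the strip along a fixed tail or half-edge, with $x_n\in[0,\infty]$ measured from its vertex. If $(x_n,y_n)\to(x,y)$ with $x<\infty$, then $z_n$ converges in $\mc C$ to the point with coordinates $(x,y)$. If $x_n\to\infty$, then $z_n$ converges to the corresponding end.
\end{lemma}

\begin{proof}
Passing to a subsequence and contracting edges, we may suppose that all $\ell^n_e$ are positive. Write $\Sigma_n$ and $\Sigma$ for the surfaces, and let $Q\subset\Sigma$ consist of the vertices and ends. We construct embeddings $\phi_n$ of larger and larger compact parts of $\Sigma\setminus Q$ into $\Sigma_n$.

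If $0<\ell_e<\infty$, use the map
$$
(x,y)\mapsto\left(\frac{\ell_e^n}{\ell_e}\,x,\ \frac{1-d_e^n\tau(x/\ell_e)}{1-d_e\tau(x/\ell_e)}\,y\right).
$$
Its derivative tends uniformly to the identity on compact sets which avoid the node, if there is one. On a tail use the identity. On each half of an infinite edge use the identity for $x\le\min(n,\ell_e^n/3)$. This region does not reach the notch in $\Sigma_n$.

These maps may fail to match along the seams of $\Sigma$. Two strips which meet along a seam are separated in $\Sigma_n$ by a rectangle of height $1$ and width $\delta_n\to0$, made from halves of the strips of vanishing edges. Take coordinates in which the seam is $x=0$, $0\le y\le1$. Near the seam our maps are
$$
(x,y)\mapsto(a_nx,y)\quad(x<0),\qquad (x,y)\mapsto(\delta_n+b_nx,y)\quad(x>0),
$$
where $a_n,b_n\to1$. Choose $\eta_n\to0$ so that $\delta_n/\eta_n\to0$ for all seams. On $\abs x\le\eta_n$, $y\ge\eta_n$, interpolate linearly in $x$ between the values at $x=\pm\eta_n$. The derivative still tends to the identity. Leave $\phi_n$ undefined on the boxes $\abs x<\eta_n$, $y<\eta_n$.

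The boxes at a vertex $v$ form a disc. The corresponding omitted piece of $\Sigma_n$ is a regular neighbourhood of the tree which contracts to $v$. This is a disc too, and it contains a marked point exactly when $v$ is marked. The piece omitted at a node is a rectangle, possibly pinched in the middle. So $\phi_n^{-1}$ extends to a map $f_n:\Sigma_n\to\Sigma$ which respects markings, collapses some arcs to nodes, and is otherwise a homeomorphism. By construction $f_n(z_n)$ tends to the point described in the statement. Both assertions now follow from lemma \ref{criterion} in the appendix.
\end{proof}

Taking all depths to be zero gives a continuous equivariant map
$$
F:\coprod_{\gamma\text{ marked}}M(\gamma)\to\teich .
$$

\begin{lemma}\label{proper}
The map $F$ is proper.
\end{lemma}

\begin{proof}
There are finitely many orbits of marked graphs, and $\op{Mod}(S)$ acts properly on $\teich$. So it is enough to show the following. If $\ell^n\in M(\gamma)$ converges in $[0,\infty]^{E(\gamma)}$ to a point $\ell\notin M(\gamma)$, then $\Sigma(\ell^n)$ has no convergent subsequence in $\opmod$. We may again suppose that all $\ell_e^n$ are positive.

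The edges with $\ell_e=0$ form a subgraph, one of whose components $Z$ contains a cycle or two marked vertices. Let $\delta_n\to0$ be the total length of $Z$. Choose $0<a<1$ so that $2a$ is less than every non-zero $\ell_e$. For $t<a$ and large $n$, the flat $t$-neighbourhood of $Z$ consists of a rectangle along each edge of $Z$, and a half-disc for each of the $k$ half-edges or tails leaving $Z$. Its boundary has length $2\delta_n+k\pi t$. As $t$ varies, one boundary component $c$ therefore sweeps out an annulus of modulus at least
$$
\int_0^a\frac{dt}{2\delta_n+k\pi t}\longrightarrow\infty .
$$

Consider the double of the irreducible component containing $Z$. Travelling vertically from $c$, we reach $Z$ on one side and its mirror image on the other. So a disc bounded by $c$ would contain $Z$ or its mirror image. The double retracts onto the graph of this component, so a cycle in $Z$ cannot lie in a disc. Hence $c$ does not bound a disc with at most one marked point.

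It follows that $c$ is homotopic to a closed hyperbolic geodesic in the punctured double, of length tending to $0$. Since $c$ is disjoint from the boundary of $\Sigma(\ell^n)$, this geodesic does not cross the boundary. But along a sequence converging in $\opmod$, the only geodesics with length tending to $0$ are the doubles of arcs which shrink to boundary nodes. These do cross the boundary.
\end{proof}

\subsection{Uniqueness and existence of the strips}

The next proof is a form of the minimal area argument of \cite{zwi}.

\begin{lemma}\label{unique}
If $\ell$ and $\ell'$ have no zero entries, every isomorphism $\Sigma(\ell)\to\Sigma(\ell')$ comes from a unique isomorphism of metric ribbon graphs.
\end{lemma}

\begin{proof}
Working on each irreducible component, we may suppose that we have two decompositions of one smooth surface $\Sigma$ into strips. Let $\gamma_1,\gamma_2$ be the graphs and $\rho_1,\rho_2$ the densities of the flat metrics. Let $\Sigma^*$ be the complement of all the marked points.

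Consider a vertical segment crossing the interior of an edge or tail of $\gamma_1$. It cannot be deformed in $\Sigma^*$, fixing its endpoints, into $\partial\Sigma^*$. Otherwise it would cut off a disc without marked points, and the part of $\gamma_1$ in this disc would be a tree with an unmarked vertex of valence one. On the other hand, $\Sigma^*\setminus\gamma_2$ deformation retracts onto $\partial\Sigma^*$. So the segment meets $\gamma_2$, and has $\rho_2$-length at least $2$. Its $\rho_1$-length is exactly $2$.

In a coordinate $\zeta$ at a boundary marked point, both densities are $2/(\pi\abs\zeta)+O(1)$. At a vertex they are $O(\abs\zeta^{-1/2})$. Thus $\rho_i(\rho_2-\rho_1)$ is integrable for $i=1,2$. Integrating over the vertical segments of each decomposition gives
$$
\int_\Sigma\rho_1(\rho_2-\rho_1)\ge0,\qquad\int_\Sigma\rho_2(\rho_1-\rho_2)\ge0 .
$$
Adding these, we find that $\rho_1=\rho_2$. The flat metric determines the graph as the set of points at distance $1$ from the boundary. Its vertices are the cone points and the interior marked points.
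\end{proof}

\begin{lemma}\label{onto}
The map $F$ is surjective.
\end{lemma}

\begin{proof}
We use Strebel's theorem \cite[Theorem 21.1]{str}. On a closed Riemann surface with finitely many punctures, take disjoint simple closed curves which are pairwise non-homotopic, and not homotopic to a point or a puncture, and assign each a positive number. Then there is a unique quadratic differential with closed trajectories, and at most simple poles at the punctures, whose cylinders have these homotopy classes and these heights.

Suppose first that $r=0$ and $\Sigma$ is smooth. By stability we may apply the theorem to the components of $\partial\Sigma$ in the punctured double, with all heights equal to $2$. By uniqueness, the involution of the double acts isometrically on each cylinder. It reverses orientation and preserves the oriented homotopy class of the core, so it exchanges the two ends of the cylinder. The middle circle is connected and invariant, so it meets $\partial\Sigma$, and it is therefore fixed pointwise. Thus $\Sigma$ consists of cylinders of height $1$ glued along a graph containing the marked points. This says that $\Sigma$ is of the form $\Sigma(\ell)$.

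The image of $F$ is closed, by lemma \ref{proper}, so $F$ is surjective when $r=0$. For general $r$, glue to each boundary marked point of $\Sigma$ a disc with one boundary and one interior marked point. The result lies in $\opmod_{g,h,0,r+s}$, so it is made from strips. Removing the added components gives strips on $\Sigma$.
\end{proof}

We can now finish the proof of theorem \ref{cells}. The map $F$ is a proper surjection, and so a quotient map. By lemma \ref{unique}, the identifications it makes are exactly those defining the marked version of $\rib$. This gives an equivariant homeomorphism, and hence an isomorphism of orbispaces. Compatibility with gluing and relabelling is built into the definition of $\Sigma(\ell)$.

Finally, $\Sigma(\ell)$ lies in $D$ if and only if the finite edges contain no circuit. This is also the condition for the closure of its cell in $[0,\infty]^{E(\gamma)}$ to lie in $M(\gamma)$. \qed

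\section{Proof of main theorem}

\subsection{The retraction}

Part (1) of theorem \ref{main} comes from a statement which does not mention $X$.

\begin{proposition}\label{shrink}
One can assign to each stable surface $\Sigma$ a decreasing family of subsurfaces $\Sigma_t\subset\Sigma$, for $0\le t\le1$, with the following properties.
\begin{enumerate}
\item $\Sigma_t$ is stable, with the same $g$, $h$ and marked points as $\Sigma$, and its inclusion in $\Sigma$ is holomorphic on the interior.
\item The map $(\Sigma,t)\mapsto\Sigma_t$ is continuous, and the inclusions define a continuous map of the corresponding families over $\teich\times[0,1]$.
\item $\Sigma_0=\Sigma$ and $\Sigma_1\in D$. If $\Sigma\in D$, then $\Sigma_t=\Sigma$ for all $t$.
\item The construction commutes with isomorphisms, relabelling and gluing.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Sigma=\Sigma(\ell)$. For each finite edge $e$, put
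\begin{equation}\label{depth}
m_e=\min_{C\ni e}\ \max_{f\in C}\ \ell_f,\qquad d_e=\max\left(0,\ \frac{2\ell_e}{m_e}-1\right).
\end{equation}
The minimum is over circuits containing $e$, and is $\infty$ if there are none. We have $m_e>0$ and $m_e\ge\ell_e$, so $d_e\in[0,1]$. Define
$$
\Sigma_t=\Sigma(\ell,td).
$$
The edges with $d_e=1$ are those which are longest in some circuit. This is the usual rule for discarding edges when finding a minimal spanning tree, except that in a tie we discard all the longest edges. Property (1) is clear.

For finite $a$, we have $m_e\le a$ if and only if $\ell_e\le a$ and the endpoints of $e$ are joined in $\widehat\gamma$ by a path, possibly constant, of other edges each of length at most $a$. This condition is not affected by contracting other edges of length zero. So $\Sigma_t$ depends only on $\Sigma$ and $t$, by lemma \ref{unique}.

The function $m_e:M(\gamma)\to(0,\infty]$ is continuous. Hence $d_e$ is continuous where $\ell_e<\infty$, and vanishes near the locus $\ell_e=0$. It need not have a limit as $\ell_e\to\infty$, but lemma \ref{continuity} does not require one. By lemmas \ref{proper} and \ref{onto}, any convergent sequence in $\teich$ has a subsequence coming from a convergent sequence in a single $M(\gamma)$. Lemma \ref{continuity} now shows that $\Sigma_t$ depends continuously on $(\Sigma,t)$. Applied to both $\Sigma(\ell,td)$ and $\Sigma(\ell)$, it also shows that the inclusion, which is the identity in strip coordinates, is continuous in families. This proves (2).

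A longest edge of a circuit is either infinite, or has $m_e=\ell_e$ and so $d_e=1$. Thus the edges which do not give nodes of $\Sigma_1$ contain no circuit, and $\Sigma_1\in D$. If $\Sigma\in D$, every circuit has an infinite edge, so $m_e=\infty$ and $d_e=0$ for all finite $e$. This proves (3).

Gluing adds one infinite edge. All the new circuits contain it, so no $m_e$ changes. Together with lemma \ref{unique}, this proves (4).
\end{proof}

The homotopy
$$
(\Sigma,u,t)\mapsto(\Sigma_t,\,u|_{\Sigma_t})
$$
proves part (1) of theorem \ref{main}. It uses nothing about $u$ except that it can be restricted. So the same statement holds for singular complex targets, for injective holomorphic maps, and for conformal harmonic maps to a Riemannian manifold. Since the homotopy is equivariant, it also applies to the coarse moduli spaces, and to the fixed locus of any finite group of mapping classes.

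\subsection{A right inverse to $\dbar$}

Let us record three consequences of the description of convergence in lemma \ref{continuity}.
\begin{enumerate}
\item[(a)] Away from the vertices, local flat coordinates form continuous families of holomorphic charts on $\mc C'$. By reflection and Cauchy's estimates, their derivatives along the fibres are continuous too.
\item[(b)] The flat distance between two points in one fibre of $\mc C'$ is a continuous function with values in $[0,\infty]$.
\item[(c)] If $z_n\in\mc C'$ tends to an end, then its flat distance from the vertices tends to infinity, and points at bounded flat distance from $z_n$ tend to the same end.
\end{enumerate}

Fix a compact set $P\subset\teich$. The \emph{core} of $\mc C'_P$ is the compact set of points whose horizontal distance to a vertex of their strip is at most $1$. Choose a continuous family $\rho$ of non-singular conformal metrics on the fibres of $\mc C'_P$, equal to the flat metric outside the core. Norms of forms will be taken with respect to $\rho$, but balls will always be flat balls in a fibre.

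Let $K\to P$ be a map from a compact metric space. For a family $\alpha$ of complex $1$-forms on the fibres of $\mc C'_K$, let $\abs\alpha_z$ be its $L^4$ norm on the unit ball about $z$. Define two Banach spaces.
\begin{enumerate}
\item $\mc V$ consists of the families $\alpha$ which depend continuously on $k\in K$ in $L^4_{loc}$, in local trivialisations of $\mc C'_K$, and for which $\abs\alpha_z\to0$ at infinity in $\mc C'_K$. The norm is $\norm\alpha=\sup_z\abs\alpha_z$.
\item $\mc W$ consists of the continuous functions $\xi:\mc C_K\to\C$ which vanish at the ends, and whose weak derivative $d\xi$ along the fibres lies in $\mc V$. The norm is $\sup\abs\xi+\norm{d\xi}$.
\end{enumerate}
The space $\mc V$ is preserved by multiplication by continuous functions on $\mc C_K$, and by projection onto the subspace $\mc V^{0,1}$ of $(0,1)$-forms. Unit balls have bounded $\rho$-area, so $\norm\alpha\le C\sup\abs\alpha$ with $C$ independent of $K$.

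\begin{lemma}\label{inverse}
There is a linear map $T:\mc V^{0,1}\to\mc W$, acting on each fibre separately, such that $\dbar T=1$. Its norm is bounded in terms of $P$ and $\rho$ only.
\end{lemma}

\begin{proof}
It is enough to construct, over a neighbourhood of each $p\in P$, a bounded fibrewise operator $T_0$ with $\|\dbar T_0-1\|\le\frac12$. Indeed, this inequality survives patching by a finite partition of unity on $P$, and we can then take $T=T_0(\dbar T_0)^{-1}$.

For $q$ near $p$, call a strip of the surface $\Sigma_q$ \emph{long} if it corresponds to a tail or an infinite edge of $p$. Let $\sigma$ be the horizontal distance to the nearest vertex on the long strips, and $0$ elsewhere. Fix a smooth function $\beta:\R\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and put $\beta_R=\beta(\sigma-R)$. We will choose $R\ge3$, then $R'>R+3$, and then the neighbourhood of $p$. In particular, all long strips will have length greater than $2R'+6$.

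On a long strip, define
$$
G(f\,d\overline w)(w)=\frac1\pi\int\frac{e^{-(w-w')^2}}{w-w'}\,f(w')\,dx'\,dy'.
$$
The two halves of an infinite edge are treated separately. The definition is unchanged by $w\mapsto\pm w+c$, and $\dbar G=1$. The kernel differs from the Cauchy kernel by a smooth function. As the strip has width $2$, the kernel and its derivatives decay faster than exponentially in $\abs{x-x'}$. Let $I_n$ be the part of the strip where $n\le x\le n+1$. The H\"older and Calder\'on--Zygmund inequalities give
\begin{equation}\label{decay}
\sup_{I_n}\abs{G\alpha}+\norm{dG\alpha}_{L^4(I_n)}\le C\sum_m e^{-\abs{n-m}}\norm\alpha_{L^4(I_m)},
\end{equation}
where $C$ does not depend on the length of the strip.

Put $T_1\alpha=\beta_2\,G(\beta_R\alpha)$. The estimate \eqref{decay} shows that $T_1$ is bounded, and that $T_1\alpha$ and $\abs{dT_1\alpha}_z$ tend to $0$ as $\sigma\to\infty$. It also shows that distant parts of a strip contribute uniformly little, so $T_1\alpha$ depends continuously on the parameter even where a length becomes infinite. Thus $T_1$ takes values in $\mc W$. Moreover,
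$$
\dbar T_1\alpha-\beta_R\alpha=(\dbar\beta_2)\,G(\beta_R\alpha)
$$
has norm at most $Ce^{-R}\norm\alpha$. Fix $R$ so that this is at most $\frac14\norm\alpha$.

It remains to treat $\alpha_0=(1-\beta_R)\alpha$. This is supported in $\{\sigma\le R+1\}$, and its total $L^4$ norm on a fibre is at most $C_R\norm\alpha$.

Each component of the normalisation of $\Sigma_p$ is a compact domain in an open Riemann surface, for instance its double minus a point. An open Riemann surface has a Cauchy kernel \cite{bs}. Integrating against it gives a bounded right inverse $H$ to $\dbar$, from $L^4$ forms supported in $\{\sigma\le R+2\}$ to $W^{1,4}$ functions on a neighbourhood of the domain. These functions are holomorphic on fixed neighbourhoods of the ends. By subtracting a linear combination of fixed holomorphic functions, we arrange that they vanish at all the ends. The Schwarz lemma then gives
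$$
\abs{H\omega}\le C_R\,e^{-\pi\sigma/2}\norm\omega_{L^4}.
$$
So $H'=(1-\beta_{R'})H$ satisfies
$$
\|\dbar H'\omega-\omega\|_{L^4}\le C_R\,e^{-\pi R'/2}\norm\omega_{L^4}.
$$

For $q$ near $p$, a local trivialisation of $\mc C'$ gives smooth embeddings $\varphi_q$ of $\{\sigma\le R'+2\}\subset\Sigma_p$ in $\Sigma_q$. They depend continuously on $q$ in $C^1$, and $\varphi_p$ is the inclusion. Put
$$
T_2\alpha=(\varphi_q)_*H'\left((\varphi_q^*\alpha_0)^{0,1}\right),
$$
extended by zero. This is a bounded operator with values in $\mc W$, since $W^{1,4}\subset C^0$. As $q\to p$, the pulled-back complex structures and metrics converge uniformly. Therefore
$$
\|\dbar T_2\alpha-\alpha_0\|\le\left(C_R\,e^{-\pi R'/2}+o(1)\right)\norm\alpha .
$$
Choose $R'$, and then the neighbourhood of $p$, to make this at most $\frac14\norm\alpha$. Then $T_0=T_1+T_2$ has the required property.
\end{proof}

\subsection{Making maps holomorphic}

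Embed $X$ as a closed submanifold of a Euclidean space. Call a continuous map $v:\mc C_K\to X$ \emph{$\epsilon$-slow} if its derivative $dv$ along the fibres exists and is continuous on $\mc C'_K$, tends to $0$ at infinity, and has norm at most $\epsilon$ everywhere.

\begin{lemma}\label{correct}
Let $X_0\subset X$ be compact. There is $\epsilon>0$, depending on $P$, $\rho$ and $X_0$ but not on $K\to P$, with the following property. Every $\epsilon$-slow map $v:\mc C_K\to X_0$ is homotopic in $X$ to a map which is holomorphic on all fibres. The homotopy is constant at the ends, and on each fibre where $v$ is already holomorphic.
\end{lemma}

\begin{proof}
Choose a complex linear surjection of bundles $\varpi:X\times\C^N\to TX$, and a complex linear right inverse $\theta$. Put $\mc E(a,\xi)=\exp_a(\varpi_a\xi)$. For $\xi\in\mc W^N$, the map $v_\xi=\mc E(v,\xi)$ has derivative
$$
dv_\xi=\varpi_{v_\xi}\bigl(d\xi+A_1(v,\xi)\,d\xi+A_2(v,\xi)\,dv\bigr),
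$$
where $A_1=\theta_{\mc E}(\partial_\xi\mc E-\varpi_{\mc E})$ and $A_2=\theta_{\mc E}\,\partial_a\mc E$. These are smooth in $(a,\xi)$, with $A_1(a,0)=0$ and $A_2(a,0)=\theta_a$. Set
$$
\mc Q(\xi)=\bigl(A_1(v,\xi)\,d\xi+A_2(v,\xi)\,dv\bigr)^{0,1}\in(\mc V^{0,1})^N .
$$
Since $\varpi$ is complex linear, $dv_\xi$ is complex linear whenever $\dbar\xi+\mc Q(\xi)=0$.

On the closed ball of radius $\delta\le1$ in $\mc W^N$ we have
$$
\norm{\mc Q(0)}\le C\epsilon,\qquad\norm{\mc Q(\xi)-\mc Q(\xi')}\le C(\delta+\epsilon)\norm{\xi-\xi'} .
$$
Choose $\delta$, and then $\epsilon$, small compared with the bound in lemma \ref{inverse}. Then $\xi\mapsto-T\mc Q(\xi)$ is a contraction of this ball, and its fixed point satisfies $\dbar\xi+\mc Q(\xi)=0$.

The map $v_\xi$ is continuous on $\mc C_K$. On each fibre it is a $W^{1,4}_{loc}$ solution of the Cauchy--Riemann equation, and such solutions are smooth in the interior \cite[Appendix B.4]{ms}. If $v$ is holomorphic on some fibre, then $\mc Q(0)=(\theta\,dv)^{0,1}$ vanishes there. So do all the iterates of $0$, and hence so does $\xi$. The required homotopy is $t\mapsto v_{t\xi}$.
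\end{proof}

We now show that any compact family of maps can be made slow, provided the surfaces are allowed to move.

\begin{proof}[Proof of theorem \ref{main}(2)]
Regard $B$ as a subset of $\teich$. Let $K$ be a closed ball, of any dimension. Suppose we are given $K\to B$, written $k\mapsto\Sigma(\ell(k))$, and a continuous map $u:\mc C_K\to X$ which is holomorphic over $\partial K$. We must deform this family into $B(X)$, keeping the part over $\partial K$ in $B(X)$. After a radial reparameterisation, we may suppose that $u$ is holomorphic over a closed collar $L$ of $\partial K$.

For $\lambda\ge1$, the maps $w\mapsto w/\lambda$ on the strips define a holomorphic embedding
$$
j_\lambda:\Sigma(\lambda\ell)\to\Sigma(\ell),
$$
with image $\{\abs y\le1/\lambda\}$. It preserves ends, and is continuous in $(\ell,\lambda)$ by lemma \ref{continuity}. Scaling preserves the strata. So the families $(\Sigma(\lambda\ell(k)),u_\lambda)$, where $u_\lambda=u\circ j_\lambda$, give a deformation of the permitted kind.

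By lemma \ref{proper}, the image of $K$ is covered by finitely many sets of the form
$$
\{\ell\in M(\gamma)\mid\max_{e\in C}\ell_e\ge a\text{ for every circuit }C\},\qquad a>0.
$$
Each is compact, and is preserved by multiplication by $\lambda\ge1$. Let $P\subset\teich$ be the union of their images. Then all the scaled families lie in $P$. Fix $\rho$ over $P$. The constants below are independent of $\lambda$.

For a point $z$ of the scaled family which is not an end, let $o_\lambda(z)$ be the diameter of the image under $u$ of the ball of radius $2/\lambda$ about $j_\lambda(z)$. Since $u$ is continuous on a compact space, properties (b) and (c) give
\begin{equation}\label{osc}
\lim_{\lambda\to\infty}\ \sup_z o_\lambda(z)=0,\qquad\text{and $o_\lambda$ tends to $0$ at the ends for each $\lambda$.}
\end{equation}

First we estimate $du_\lambda$ over $L$. We use Gromov's generalised Weierstrass theorem \cite[Chapter III]{hum}: a uniformly convergent sequence of $J$-holomorphic maps of the open disc converges in $C^\infty_{loc}$. Applied to sequences converging to a constant, it shows that a holomorphic disc in a fixed compact subset of $X$ has small derivative at the centre if its image has small diameter.

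For $\lambda\ge2$, the map $j_\lambda$ extends to the surface obtained by widening the strips to $\abs y\le2$. Each point $z\in\mc C'_P$ is the centre of a holomorphic disc in the interior of this wider surface, contained in the unit ball about $z$, whose derivative at the centre has $\rho$-norm bounded below. For points at distance at least $\frac12$ from the vertices, take a flat disc of radius $\frac12$. The remaining points lie in a compact subset of the interiors of the fibres, which we cover by finitely many families of holomorphic charts. It follows from \eqref{osc} that, over $L$, the derivative $du_\lambda$ tends to $0$ at the ends, and tends uniformly to $0$ as $\lambda\to\infty$. The Weierstrass theorem also shows that it is continuous.

Next we smooth $u_\lambda$ over the rest of $K$. Cover the core of $\mc C'_P$ by finitely many relatively compact open sets $O_i$, $i\ge1$, whose fibres have flat diameter at most $1$, and which have continuous sections over their images in $P$. For a function $f$, let $\mu_if$ be the function on $O_i$ which is constant on each fibre and agrees with $f$ on the section. Let $O_0$ be the complement of the core, and there put
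$$
\mu_0f(x,y)=\int b(x')\,f(x+x',0)\,dx',
$$
where $b\ge0$ is smooth, even, supported in $[-\frac12,\frac12]$, and of integral $1$.

Choose a partition of unity $\chi_i$ subordinate to the $O_i$, $i\ge0$, with continuous derivatives along the fibres. Pull these data back to the scaled family, and put $\mu=\sum\chi_i\mu_i$. The operator $\mu$ fixes constants, its value near $z$ uses only values within distance $2$ of $z$, and the $d\chi_i$ are bounded. Hence $d\mu u_\lambda$ is continuous and
$$
\abs{\mu u_\lambda-u_\lambda}+\abs{d\mu u_\lambda}\le C\,o_\lambda .
$$
In particular $\mu u_\lambda$ extends continuously to the ends, where it agrees with $u_\lambda$.

Let $\psi:K\to[0,1]$ be continuous, equal to $0$ on $\partial K$ and to $1$ outside $L$. Let $\op{pr}$ be the projection of a tubular neighbourhood onto $X$. For large $\lambda$, the map
$$
v=\op{pr}\bigl((1-\psi)u_\lambda+\psi\,\mu u_\lambda\bigr)
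$$
is defined, and takes values in a fixed compact neighbourhood $X_0$ of the image of $u$. Replacing $\psi$ by $t\psi$ gives a homotopy from $u_\lambda$ to $v$, constant over $\partial K$. By the estimates above, $v$ is $\epsilon$-slow for any given $\epsilon$, once $\lambda$ is large enough. Lemma \ref{correct} completes the deformation.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(3)]
By part (2), it is enough to show that $\mc T^{top}(X)\into\teich^{top}(X)$ is a homotopy equivalence.

For $0\le t\le1$, let $\kappa_t(x)=x/(1+tx)$. This is a homeomorphism $[0,\infty]\to[0,1/t]$. Put $\ell^t_e=2\kappa_t(\ell_e/2)$. Define $\Sigma(\ell^t)\to\Sigma(\ell)$ to be the identity on the tails, and $(x,y)\mapsto(\kappa_t^{-1}(x),y)$ on the strip along each half-edge. Points with $\kappa_t^{-1}(x)=\infty$ are sent to the node.

By lemma \ref{continuity}, these maps are continuous in families. They are the identity for $t=0$, and $\Sigma(\ell^t)$ is smooth for $t>0$. Composing with them deforms $\teich^{top}(X)$ into $\mc T^{top}(X)$, keeping $\mc T^{top}(X)$ within itself.
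\end{proof}

None of these homotopies changes the value of a map at a boundary marked point. This gives the last clause of theorem \ref{main}, and completes its proof.

\subsection{Sharpness}

\begin{proof}[Proof of proposition \ref{sharp}]
For (1), it is enough to show that $A$ contains $\opmod_{0,1,r,s}$ for $s\le1$, since every surface in $D$ is glued from such discs. Each component of these spaces is a closed ball, namely an associahedron or a cyclohedron; see \cite{dhv}. The part of $A$ in this ball is weakly contractible, and in particular non-empty. By induction on the dimension and closure under gluing, it contains the boundary sphere. If it missed an interior point it would retract onto this sphere, which is impossible.

For (2), suppose that $\Psi$ is a system of retractions which commutes with forgetting boundary points. We have $\opmod_{0,1,0,2}=(0,\infty]$. The only point of $D_{0,1,0,2}$ is a pair of discs $\Delta_1,\Delta_2$ joined at a node. The forgetful map $\opmod_{0,1,1,2}\to\opmod_{0,1,0,2}$ is a circle bundle \cite{cos_dual}, whose fibre at this point is $D_{0,1,1,2}$. This circle consists of two open arcs $I_1,I_2$, where the boundary marked point lies on $\Delta_1$ or $\Delta_2$, and two points $a,b$, where it lies on a third disc between them.

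Fix a smooth $\Sigma\in\mc N_{0,1,0,2}$, and define $f:\partial\Sigma\to D_{0,1,1,2}$ by $f(x)=\Psi(\Sigma,x)$. This map is homotopic to a homeomorphism, so it is onto. By compactness there are sequences $x_n\to x$ and $y_n\to y$ with
$$
f(x_n),f(y_n)\in I_1,\qquad f(x)=a,\qquad f(y)=b.
$$
In particular $x\ne y$.

The surface $\Psi(\Sigma,x_n,y)$ is determined by its two forgetful images. It is a chain of three discs, with the first marked point on $\Delta_1$ and the second on the middle disc. Its limit is a chain of four discs, in which the disc next to $\Delta_1$ carries the first marked point. In the same way $\Psi(\Sigma,x,y_n)$ tends to a chain in which that disc carries the second marked point. Both limits must equal $\Psi(\Sigma,x,y)$, a contradiction.

Now suppose that $\Psi$ commutes with forgetting interior points, and take $\Sigma\in\mc N_{0,1,3,2}$. Since $D_{0,1,3,1}=\opmod_{0,1,3,1}$, forgetting either interior point of $\Psi(\Sigma)$ must give a smooth disc. But $\Psi(\Sigma)$ is a tree of discs, exactly one of which survives when both interior points are forgotten. At least one interior point is not on this disc. Forgetting the other leaves at least two discs, which is again a contradiction.
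\end{proof}

\section{Appendix: convergence of nodal surfaces}

We have used the following version of the quasiconformal criterion for convergence in augmented Teichm\"uller space. The criterion is standard; see \cite{mon} and \cite{bcggm}. I include the argument because we also need the statement about points.

\begin{lemma}\label{criterion}
Let $\Sigma_n,\Sigma\in\teich$, and let $Q\subset\Sigma$ consist of the nodes, the marked points and finitely many further interior points. Let $f_n:\Sigma_n\to\Sigma$ be maps respecting the markings, which collapse some arcs to nodes and are otherwise homeomorphisms. Suppose that on each compact subset of $\Sigma\setminus Q$, the maps $f_n^{-1}$ are eventually quasiconformal, with dilatation tending to $1$. Then $\Sigma_n\to\Sigma$. Further, points $z_n\in\Sigma_n$ converge in $\mc C$ to $z\in\Sigma$ if and only if $f_n(z_n)\to z$.
\end{lemma}

\begin{proof}
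Regard the further points of $Q$, and their preimages, as marked. Forgetting them afterwards is continuous and contracts no component. Double everything, to obtain stable curves $Y_n,Y$ and maps $f_n:Y_n\to Y$. A star will denote the complement of the nodes and marked points, with its hyperbolic metric.

It is enough to prove the conclusions for a subsequence of any given subsequence. So we may suppose that $Y_n$ converges in the Deligne--Mumford space to a curve $Y_\infty$. The local universal family gives collapsing maps $c_n:Y_n\to Y_\infty$, whose inverses become isometric on compact subsets of $Y^*_\infty$. Convergence of points $z_n$ in this family means convergence of $c_n(z_n)$.

By the Schwarz lemma for quasiconformal maps, the $f_n^{-1}$ are equicontinuous on compact subsets of $Y^*$. They are injective on the fundamental group of each component, which is not abelian. So the images of a compact set stay in a fixed thick part of $Y_n^*$. A subsequence of $c_nf_n^{-1}$ therefore converges locally uniformly to a holomorphic map $\phi:Y^*\to Y_\infty^*$, which is injective on fundamental groups.

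As a limit of embeddings which is nowhere locally constant, $\phi$ is injective. It extends to an isomorphism from the compactification of each component onto that of a component of $Y^*_\infty$. It takes punctures to punctures, since loops around them remain non-trivial. Comparing Euler characteristics shows that $\phi$ is onto. It respects the labels of the marked points and the pairing of branches at the nodes, because the $f_n$ and $c_n$ do.

Use $\phi$ to identify $Y_\infty$ with $Y$. Then $c_nf_n^{-1}$ tends to the identity on compact subsets of $Y^*$. Each piece of $Y_n$ lying outside the image of a large compact set is sent by both $c_n$ and $f_n$ into a small neighbourhood of the same node or marked point. So $c_n$ and $f_n$ become uniformly close, and eventually induce the same marking on $Y$. Both assertions follow.
\end{proof}

\end{document}
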